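\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A short construction of smooth transonic flows]{A short construction of three dimensional smooth transonic irrotational and Beltrami flows in cylinders}
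\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Weng and Xin on smooth accelerating transonic irrotational and Beltrami flows with an external force in a cylinder. Only the linearization at the one dimensional background flow is inverted, and this amounts to solving ordinary differential equations. The nonlinear problem is then solved by one fourth order energy inequality and the Leray--Schauder principle. No singular perturbation and no solvability theory for perturbed Keldysh equations or divergence-curl systems is needed. We also show that the original statements require two corrections, a compatibility condition for the irrotational data and slightly more than $C^3$ regularity of the wall. Without either one, the asserted $H^4$ estimate is false.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns smooth transonic solutions of the steady isentropic Euler system
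\begin{equation}\label{euler}
\dv(\rho\bu)=0,\qquad \dv(\rho\bu\otimes\bu)+\nabla\rho^\gamma=\rho\nabla\Phi
\end{equation}
in a cylinder $\Om=(L_0,L_1)\times\E$. Here $\gamma>1$, $L_0<0<L_1$, the function $\Phi$ is a given force potential, and $\E\subset\mathbb R^2$ is a bounded domain with $C^3$ boundary. The sound speed $c$ is given by $c^2=\gamma\rho^{\gamma-1}$. We write $x'=(x_2,x_3)$ and $\bu'=(u_2,u_3)$, and the operators $\nabla'$, $\dv'$, $\Delta'$ act in $x'$. The entrance is $\Ga_0=\{L_0\}\times\E$. The wall is $\Ga_w=[L_0,L_1]\times\p\E$, with outer normal $\bn$.

Energy methods for equations of mixed type were developed by Friedrichs \cite{Fr}. Kuzmin \cite{Ku} combined them with a third order singular perturbation to treat accelerating transonic flows in the plane. That approach was carried further by Weng and Xin \cite{WX1} for a quasi two dimensional model, by Weng and Zhou \cite{WZ} for axisymmetric flows, and by Bae, Duan and Xie \cite{BDX} for the two dimensional Euler--Poisson system. Flows of Meyer type in de Laval nozzles were constructed by Wang and Xin \cite{WaX}. The results proved again here are due to Weng and Xin \cite{WX}, whose proof is the only earlier one known to us. Recently Weng and Yang \cite{WY} obtained three dimensional transonic spiral flows with vorticity. In their problem the degeneracy is of Tricomi type and there is no lateral wall.

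Let $\bar f\in C^\infty([L_0,L_1])$ have the sign of $x_1$, with $\bar f'(0)>0$. As in \cite{WX}, the \emph{background flow} is a smooth positive solution $(\bar\rho,\bar u)$ of
\begin{equation}\label{bg}
(\bar\rho\bar u)'=0,\qquad \bar\rho\bar u\bar u'+(\bar\rho^\gamma)'=\bar\rho\bar f\qquad\text{on }[L_0,L_1]
\end{equation}
which is subsonic for $x_1<0$ and supersonic for $x_1>0$. Such flows are constructed in \cite{WZ}. Put $\bar\bu=(\bar u,0,0)$, $\bar\varphi=\int_{L_0}^{x_1}\bar u$ and $\bar\Phi=\int_{L_0}^{x_1}\bar f$. Then $B_0=\frac12\bar u^2+\frac{\gamma}{\gamma-1}\bar\rho^{\gamma-1}-\bar\Phi$ is constant. We assume throughout that
\begin{equation}\label{Phi}
\Phi=\bar\Phi+\eps\Phi_0,\qquad \Phi_0\in H^4(\Om),\qquad \p_\bn\Phi_0=0\ \text{ on }\Ga_w,
\end{equation}
and we look for flows with Bernoulli constant $B_0$, so that
\begin{equation}\label{rho}
\rho=\rho(\bu,\Phi)=\Big(\frac{\gamma-1}{\gamma}\Big(B_0+\Phi-\frac12|\bu|^2\Big)\Big)^{\frac1{\gamma-1}}.
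\end{equation}
For such flows \eqref{euler} reduces to $\dv(\rho\bu)=0$ and $\bu\times\curl\bu=0$.

The irrotational problem is to find $\bu=\nabla\varphi$ with
\begin{equation}\label{pot}
\dv(\rho\nabla\varphi)=0\ \text{ in }\Om,\qquad \nabla'\varphi=\eps\nabla'h_0\ \text{ on }\Ga_0,\qquad \p_\bn\varphi=0\ \text{ on }\Ga_w.
\end{equation}
The datum $h_0\in H^4(\E)$ is subject to
\begin{align}
\nabla'h_0=\p_\bn\nabla'h_0&=0\quad\text{on }\p\E,\label{cp1}\\
\p_\bn\Delta'h_0&=0\quad\text{on }\p\E.\label{cp2}
\end{align}

Let $\mc R$ be the inverse of $1-\Delta'$ on $\E$ with the Neumann condition. Since $\p\E\in C^3$, it is bounded from $H^s(\E)$ to $H^{s+2}(\E)$ for $s=0,1$ \cite[Theorems 2.4.2.7 and 2.5.1.1]{Gr}, and from $C^{1/2}(\overline\E)$ to $C^{2,1/2}(\overline\E)$ \cite[Theorem 6.31]{GT}. To estimate $\nabla'^4\varphi$ we need one more property,
\begin{equation}\label{R}
\mc R:H^2(\E)\to H^4(\E)\ \text{ is bounded}.
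\end{equation}
It holds whenever $\p\E\in C^{3,1}$ \cite[Theorem 2.5.1.1]{Gr}.

\begin{theorem}\label{T1}
Assume \eqref{Phi}, and let $h_0\in H^4(\E)$ satisfy \eqref{cp1} and \eqref{cp2}. There are positive constants $C,\eps_0,\delta_0$, depending only on $\E$, the background flow, $\Phi_0$ and $h_0$, such that for $0<\eps<\eps_0$ the problem \eqref{pot} has a solution with
\begin{equation}\label{est1}
\|\varphi-\bar\varphi\|_{C^2(\overline\Om)}+\|\varphi-\bar\varphi\|_{H^3(\Om)}+\|\p_1(\varphi-\bar\varphi)\|_{H^3(\Om)}\le C\eps .
\end{equation}
If \eqref{R} holds, then also
\begin{equation}\label{est2}
\|\varphi-\bar\varphi\|_{H^4(\Om)}\le C\eps .
\end{equation}
Up to an additive constant, $\varphi$ is the only solution with $\|\nabla\varphi-\bar\bu\|_{C^1(\overline\Om)}\le\delta_0$. Its sonic set is a graph $x_1=\xi(x')$ with $\|\xi\|_{C^1(\overline\E)}\le C\eps$. The flow is subsonic before this surface and supersonic after it.
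\end{theorem}

The Beltrami problem is to find $\bu$ and a scalar function $\kappa$ with
\begin{equation}\label{bel}
\begin{cases}
\dv(\rho\bu)=0,\quad \curl\bu=\kappa\rho\bu,\quad \bu\cdot\nabla\kappa=0\quad\text{in }\Om,\\
\bu'=\eps\bh\ \text{ on }\Ga_0,\qquad \bu\cdot\bn=0\ \text{ on }\Ga_w,
\end{cases}
\end{equation}
where $\bh=(h_2,h_3)$ satisfies
\begin{equation}\label{cph}
\bh\in H^3(\E),\qquad \bh=\p_\bn\bh=0\ \text{ and }\ \p_\bn\dv'\bh=0\ \text{ on }\p\E .
\end{equation}

\begin{theorem}\label{T2}
Assume \eqref{Phi}, \eqref{R}, \eqref{cph} and $\omega_0:=\p_2h_3-\p_3h_2\in H^3(\E)$. There are positive constants $C,\eps_0,\delta_0$, depending only on $\E$, the background flow, $\Phi_0$ and $\bh$, such that for $0<\eps<\eps_0$ the problem \eqref{bel} has a solution with
\[
\|\bu-\bar\bu\|_{H^3(\Om)}\le C\eps .
\]
It is the only $H^3$ solution with $\|\bu-\bar\bu\|_{C^1(\overline\Om)}\le\delta_0$, and its sonic set is as in Theorem \ref{T1}.
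\end{theorem}

\begin{remark}
These are Theorems 1.2 and 1.3 of \cite{WX}, with two hypotheses that are not listed there. One is \eqref{cp2}, whose analogue for Beltrami flows is assumed in \cite{WX}. The other is \eqref{R}, which is used in the proof of \cite[Lemma 4.1]{WX}. Neither can be omitted. Proposition \ref{nec} shows that if \eqref{cp1} holds and \eqref{cp2} fails, then there is no $H^4$ solution at all. It also shows that \eqref{est2} is false for some $C^3$ cross sections. On the other hand, Theorem \ref{T2} asks for $\bh\in H^3$ where \cite{WX} asks for $\bh\in H^{7/2}$.
\end{remark}

The difficulty in both problems is that the inverse of a Keldysh operator gains one derivative, while the nonlinear terms cost two. In \cite{WX} the coefficients are frozen, and the resulting equation is extended to an elliptic-hyperbolic-elliptic one, perturbed by a third order term and solved by Galerkin's method. It is estimated in $H^2$, $H^3$ and $H^4$, first for smooth and then for Sobolev coefficients, with a separate argument at the edge of the entrance. For Beltrami flows an extra unknown and an $H^4$ theory of divergence-curl systems are added.

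Our proof rests on three observations. First, in divergence form the linearized operator is $\dv(\bar A\nabla\,\cdot\,)$ with $\bar A$ strictly decreasing in $x_1$. This gives a fourth order inequality, valid up to the entrance, in one computation. Second, the nonlinear remainder is the divergence of a field with symmetric Jacobian, so it loses no derivative in that inequality. Hence it suffices to invert the background operator, for which the variables separate. Third, if the rotational part of the velocity is chosen with no $x_1$ component, it is found by integrating in $x_1$. It thereby gains the one derivative that the inequality requires.

Several tools are borrowed. The multiplier $\p_1\psi$, and the fact that differentiation in $x_1$ preserves its good sign, come from \cite{Fr,Ku,WX}. From \cite{WX} we also take the expansion in Neumann eigenfunctions, the recovery of transverse derivatives on cross sections, and the iteration on the transport equation for $\kappa$, together with the remark that it needs extra regularity at the entrance. Placing a nonlinearity between two mollifiers is standard for symmetric hyperbolic systems \cite[Chapter 16]{Ta}. Deducing existence from coercivity on a sphere in a high norm is in the spirit of Kato \cite{Ka}. The identity \eqref{rellich} is of Rellich type \cite{Re}. Boundary terms of an energy identity are also used to control traces in \cite{WY}.

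In \S\ref{S2} we reduce both problems to one auxiliary problem and prove uniqueness for it. The background operator is studied in \S\ref{S3}. Theorem \ref{T1} is proved in \S\ref{S4} and Theorem \ref{T2} in \S\ref{S5}. The Appendix, \S\ref{S6}, contains the two counterexamples and is not used in the proofs.

\section{The reformulation of the transonic flow problems}\label{S2}

From now on $\eps$ is small, and $C$ denotes constants independent of $\eps$. The mass flux $\bfm(\bu,\Phi)=\rho(\bu,\Phi)\bu$ has the derivatives
\[
A(\bu,\Phi):=\p_\bu\bfm=\rho\,(I-c^{-2}\bu\otimes\bu),\qquad \p_\Phi\bfm=c^{-2}\rho\bu .
\]
The matrix $A$ is symmetric. At the background flow it equals
\[
\bar A=\operatorname{diag}(a,\bar\rho,\bar\rho),\qquad a=\bar\rho\,(1-\bar u^2/\bar c^2).
\]

\begin{lemma}\label{mono}
One has $a(0)=0$, and $\bar u'>0$, $\bar\rho'<0$, $a'<0$ on $[L_0,L_1]$.
\end{lemma}

\begin{proof}
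The flow is sonic at $0$, so $a(0)=0$. By \eqref{bg}, $(\bar u^2-\bar c^2)\bar u'=\bar f\bar u$. This gives $\bar u'>0$ for $x_1\neq0$. Differentiating at $0$ and using $\bar f'(0)>0$ gives $\bar u'(0)\ne0$. With the constant $m_0=\bar\rho\bar u$ we have $\bar\rho=m_0/\bar u$ and $a=m_0/\bar u-\gamma^{-1}m_0^{2-\gamma}\bar u^\gamma$. Both have negative derivative with respect to $\bar u$.
\end{proof}

We prescribe the two transverse components of the vorticity and consider
\begin{equation}\label{aux}
\begin{cases}
\dv\bfm(\bu,\Phi)=0,\qquad \p_1\bu'-\nabla'u_1=\bg\quad\text{in }\Om,\\
\bu'=\eps\bh\ \text{ on }\Ga_0,\qquad \bu\cdot\bn=0\ \text{ on }\Ga_w.
\end{cases}
\end{equation}
The irrotational problem corresponds to $\bg=0$ and $\bh=\nabla'h_0$. Let
\[
\mc G=\{\bg\in H^3(\Om;\mathbb R^2):\ \|\bg\|_{H^3(\Om)}\le\eps,\ \ \bg=0\text{ on }\Ga_w\}.
\]
For $\bg\in\mc G$ we seek the solution in the form
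\begin{equation}\label{ansatz}
\bu=\bar\bu+\nabla\psi+V,\qquad V=\Big(0,\ \eps\bh+\int_{L_0}^{x_1}\bg\,ds\Big),\qquad \psi|_{\Ga_0}=0,\quad \p_\bn\psi|_{\Ga_w}=0 .
\end{equation}
Since $V=0$ on $\Ga_w$, everything in \eqref{aux} except the first equation then holds automatically. The main work is to prove the following statement.

\begin{proposition}\label{P}
Assume \eqref{Phi} and \eqref{cph}. For small $\eps$ and all $\bg\in\mc G$, the problem \eqref{aux} has a solution \eqref{ansatz} with $\|\p_1\psi\|_{H^3(\Om)}+\|\psi\|_{C^2(\overline\Om)}\le C\eps$. Under \eqref{R}, also $\|\psi\|_{H^4(\Om)}\le C\eps$. The constant $C$ does not depend on $\bg$.
\end{proposition}

Uniqueness comes from the next lemma.

\begin{lemma}\label{basic}
Let $A$ be a symmetric matrix field with $\|A-\bar A\|_{C^1(\overline\Om)}$ sufficiently small. If $U\in H^1(\Om;\mathbb R^3)$ and $AU\cdot\bn=0$ on $\Ga_w$, then
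\[
\|U\|_{L^2(\Om)}+\|U_1\|_{L^2(\Ga_0)}\le C\big(\|\dv(AU)\|_{L^2(\Om)}+\|\p_1U'-\nabla'U_1\|_{L^2(\Om)}+\|U'\|_{L^2(\Ga_0)}\big).
\]
\end{lemma}

\begin{proof}
Integrate over $\Om$ the identity
\begin{equation}\label{rellich}
\tfrac12\p_1(AU\cdot U)-\dv(U_1AU)-\tfrac12(\p_1A)U\cdot U=AU\cdot(\p_1U-\nabla U_1)-U_1\dv(AU).
\end{equation}
The first two terms give $\frac12\big[\int_\E(\sum_{i,j\ge2}A_{ij}U_iU_j-A_{11}U_1^2)\,dx'\big]_{L_0}^{L_1}$. By Lemma \ref{mono}, the matrices $-\p_1A$ and $(A_{ij})_{i,j\ge2}$ are uniformly positive definite, and $A_{11}$ is uniformly positive at the entrance and negative at the exit. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{corollary}\label{stab}
There is $\delta_0>0$ with the following property. If $\bu,\tilde\bu$ lie within $\delta_0$ of $\bar\bu$ in $C^1(\overline\Om)$ and solve \eqref{aux} with right hand sides $\bg,\tilde\bg$, then
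\[
\|\bu-\tilde\bu\|_{L^2(\Om)}+\|\bu-\tilde\bu\|_{L^2(\Ga_0)}\le C\|\bg-\tilde\bg\|_{L^2(\Om)} .
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{basic} to $U=\bu-\tilde\bu$ and the matrix $\int_0^1A(\tilde\bu+tU,\Phi)\,dt$, which maps $U$ to $\bfm(\bu,\Phi)-\bfm(\tilde\bu,\Phi)$.
\end{proof}

\section{The linearized problem at the background flow}\label{S3}

To leave room for a mollifier we work on $\Om_2=(L_0,L_2)\times\E$ with $L_2=2L_1$. Extend $\bar u$ smoothly with $\bar u'>0$, and define $\bar\rho,\bar\Phi$ by keeping $\bar\rho\bar u$ and $B_0$ constant. Then Lemma \ref{mono} holds on $[L_0,L_2]$. Extend $\Phi_0$ and $\bg$ by a higher order reflection in $x_1$. This is bounded in $H^4$ and $H^3$ and preserves the conditions on the wall.

Let $\{b_k\}_{k\ge0}$ be an orthonormal basis of $L^2(\E)$ with $-\Delta'b_k=\lambda_kb_k$ and $\p_\bn b_k=0$. Put $\mu_k=(1+\lambda_k)^{1/2}$ and $z_k=\int_\E zb_k\,dx'$. The sum $\sum\mu_k^{2s}z_k^2$ is equivalent to $\|z\|^2_{H^s(\E)}$ for $s=0,1$. By the mapping properties of $\mc R$, the same is true for $s=2,3$ if $\p_\bn z=0$. For the operator
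\[
\mc L\psi=\dv(\bar A\nabla\psi)=\p_1(a\p_1\psi)+\bar\rho\Delta'\psi,
\]
each mode leads to a problem
\begin{equation}\label{ode}
(ay')'-\lambda\bar\rho y=f\ \text{ on }[L_0,L_2],\qquad y(L_0)=0 .
\end{equation}
In this section $\lambda\ge0$, $\mu=(1+\lambda)^{1/2}$, $\|\cdot\|$ is the norm of $L^2(L_0,L_2)$, and the constants $C,c_0>0$ do not depend on $\lambda$.

\begin{lemma}\label{solve}
For $f\in C^\infty([L_0,L_2])$, the problem \eqref{ode} has a unique $C^2$ solution. It is smooth, the map $f\mapsto y$ is continuous in $C^l$ for each $l\ge2$, and
\begin{equation}\label{low}
\|y'\|+\mu\|y\|\le C\|f\| .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying by $-2y'$ gives
\[
\int(-a'y'^2-\lambda\bar\rho'y^2)+\big[-ay'^2+\lambda\bar\rho y^2\big]_{L_0}^{L_2}=-2\int fy' .
\]
The boundary terms are nonnegative, so \eqref{low} and uniqueness follow. Since $a(0)=0$, the problem is equivalent to $y=\mc K(f+\lambda\bar\rho y)$, where
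\[
\mc Kf(x_1)=\int_{L_0}^{x_1}\frac{s}{a(s)}\int_0^1f(ts)\,dt\,ds .
\]
The function $s/a(s)$ is smooth. So $\mc K$ maps $C^l$ boundedly to $C^{l+1}$, and the Fredholm alternative applies in $C^l$.
\end{proof}

Set
\[
|y|_s^2=\sum_{j=1}^s\mu^{2(s-j)}\|y^{(j)}\|^2,\qquad [f]^2=\|f''\|^2+\mu^2\|f'\|^2+\mu^3f(L_0)^2,
\]
and note that $\mu\|f\|\le C[f]$. Fix a smooth nondecreasing function $\eta$ with $\eta=0$ for $x_1\le L_0/2$ and $\eta=1$ for $x_1\ge L_0/4$.

\begin{lemma}\label{high}
Smooth solutions of \eqref{ode} satisfy
\[
c_0|y|_4^2\le C[f]^2-\int\eta f'''y^{(4)} .
\]
\end{lemma}

\begin{proof}
Put $\sigma=\eta'+1-\eta$ and $\tau=\sigma\bar\rho-3\eta\bar\rho'$. Differentiating \eqref{ode} two and three times gives
\[
\sigma f''-\eta f'''=-\eta ay^{(5)}+(\sigma a-4\eta a')y^{(4)}+\lambda\eta\bar\rho y'''-\lambda\tau y''+r,\qquad \|r\|\le C|y|_3 .
\]
Multiply by $y^{(4)}$ and integrate by parts. The result is
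\begin{align*}
\int(\sigma f''-\eta f''')y^{(4)}={}&\int\Big\{\big(\tfrac32\eta'+1-\eta\big)a-\tfrac72\eta a'\Big\}(y^{(4)})^2\\
&+\lambda\int\Big\{\big(\tfrac12\eta'+1-\eta\big)\bar\rho-\tfrac72\eta\bar\rho'\Big\}(y''')^2\\
&+\Big[-\tfrac12\eta a(y^{(4)})^2+\tfrac12\lambda\eta\bar\rho(y''')^2-\lambda\tau y''y'''\Big]_{L_0}^{L_2}+O(|y|_3|y|_4).
\end{align*}
Both expressions in braces are positive on $[L_0,L_2]$, by Lemma \ref{mono} and because $a>0$ on $[L_0,L_0/4]$. For the boundary terms we use
\begin{equation}\label{trace}
\max z^2\le C\|z\|\,(\|z\|+\|z'\|).
\end{equation}
At $L_2$ we have $a<0$ and $\eta=1$, so the contribution is at least $-C\lambda y''(L_2)^2\ge-C|y|_3|y|_4$. At $L_0$ the contribution is $\lambda\bar\rho y''y'''$, and the equation there reads $ay''=f-a'y'$. Hence \eqref{trace} gives
\[
\mu^{3/2}|y''(L_0)|\le C([f]+|y|_3),\qquad \mu^{1/2}|y'''(L_0)|\le C|y|_4 .
\]
With $T^2=\|y^{(4)}\|^2+\lambda\|y'''\|^2$, we have shown that
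\begin{equation}\label{T}
c_0T^2\le-\int\eta f'''y^{(4)}+C([f]+|y|_3)|y|_4 .
\end{equation}

Differentiating $\lambda y=((ay')'-f)/\bar\rho$ gives $\lambda\|y^{(j)}\|\le C(\|y'\|_{H^{j+1}}+\|f\|_{H^j})$ for $j=1,2$. Therefore $|y|_4\le C(T+[f]+|y|_3)$. Finally, for each $\nu>0$ we have $|y|_3\le\nu|y|_4+C_\nu\|y'\|$. This follows from $\mu|y|_3\le|y|_4$ if $\mu\ge1/\nu$, and from interpolation on the interval otherwise. Since $\|y'\|\le C[f]$ by \eqref{low}, the lemma follows from \eqref{T} on taking $\nu$ small.
\end{proof}

Define the Hilbert spaces
\begin{align*}
X&=\{\psi:\ \psi,\p_1\psi\in H^3(\Om_2),\ \psi|_{\Ga_0}=0,\ \p_\bn\psi=0\text{ on the wall}\},&\|\psi\|_X^2&=\textstyle\sum_k|\psi_k|_4^2,\\
Y&=\{f:\ f,\p_1f\in H^1(\Om_2),\ \|f\|_Y<\infty\},&\|f\|_Y^2&=\textstyle\sum_k[f_k]^2,
\end{align*}
where $\mu=\mu_k$ in the $k$th term. Thus
\[
\|\psi\|_X\simeq\|\p_1\psi\|_{H^3(\Om_2)},\qquad \|f\|_Y^2\simeq\|\p_1f\|^2_{H^1(\Om_2)}+\textstyle\sum_k\mu_k^3f_k(L_0)^2 .
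\]
Multiplication by a smooth function of $x_1$ is bounded on both spaces. Let $\mc D$ be the set of finite sums $\sum f_k(x_1)b_k(x')$ with smooth $f_k$. By the two lemmas, each $f\in\mc D$ determines $\psi=\mc L^{-1}f\in\mc D\cap X$, and
\begin{equation}\label{main}
c_0\|\psi\|_X^2\le C\|f\|_Y^2-\int_{\Om_2}\eta\,\p_1^3f\,\p_1^4\psi\,dx .
\end{equation}

\section{The nonlinear estimates and the proof of Theorem \ref{T1}}\label{S4}

Put $\theta=(V,\eps\Phi_0)$ and
\[
G(x_1,p,\theta)=\bfm(\bar\bu+p+V,\bar\Phi+\eps\Phi_0)-\bfm(\bar\bu,\bar\Phi)-\bar Ap .
\]
Since $\bfm(\bar\bu,\bar\Phi)$ is constant, the equation to be solved is
\begin{equation}\label{eq}
\mc L\psi=Q(\psi),\qquad Q(\psi):=-\dv\big(G(x_1,\nabla\psi,\theta)\big).
\end{equation}

\subsection{The estimates of the nonlinear term}

\begin{lemma}\label{NL}
Let $\eps$ and $\delta$ be small, and let $\|\psi\|_X\le\delta$.
\begin{enumerate}
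\item[(i)] $\|Q(\psi)\|_Y\le C(\eps+\delta^2)$.
\item[(ii)] If $\p_1^j\psi\in H^3(\Om_2)$ for all $j$, and $\zeta\in C_c^\infty(L_0,L_2)$, then
\[
\Big|\int_{\Om_2}\zeta\,\p_1^3Q(\psi)\,\p_1^4\psi\,dx\Big|\le C_\zeta(\eps+\delta^2)\delta .
\]
\item[(iii)] If $\|\psi^i\|_X\le\delta$ and $\psi^i\rightharpoonup\psi$ in $X$, then $Q(\psi^i)\to Q(\psi)$ in $L^2$ and weakly in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In three dimensions $H^2$ is an algebra, is stable under composition with smooth functions, and acts on $H^1$ by multiplication. The first two properties pass to the spaces
\[
\mc A=\{z:\ z,\p_1z\in H^2(\Om_2)\},\qquad \mc N=\{z\in H^2(\Om_2):\ \p_\bn z=0\text{ on the wall}\}.
\]
We have $\|\nabla\psi\|_{\mc A}\le C\delta$ and $\|\theta\|_{\mc A}+\|\p_1\theta\|_{\mc A}\le C\eps$. Write
\[
\p_1G=K\nabla\p_1\psi+S_0,\qquad K=G_p=A(\bu,\Phi)-\bar A,\qquad S_0=G_{x_1}+G_\theta\,\p_1\theta,
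\]
with $\bu$ as in \eqref{ansatz}. Both $G$ and $G_p$ vanish at $(x_1,0,0)$ for all $x_1$. So Taylor's formula gives
\begin{equation}\label{G}
\|G\|_{\mc A}+\|S_0\|_{\mc A}\le C(\eps+\delta^2),\qquad \|K\|_{\mc A}\le C(\eps+\delta).
\end{equation}

(i) By \eqref{G}, $\|\p_1Q(\psi)\|_{H^1}\le C(\eps+\delta^2)$, and it remains to estimate the trace on $\Ga_0$. There $\bu'=\eps\bh$. Let $\rho_*$ and $c_*$ be the density and sound speed evaluated at $((u_1,\eps\bh),\Phi)$, regarded as functions on $\Om_2$. By the chain rule,
\begin{equation}\label{Z}
\dv\bfm(\bu,\Phi)=\rho_*(Z+\eps\dv'\bh)\quad\text{on }\Ga_0,
\end{equation}
where
\begin{align*}
Z&=\p_1u_1+c_*^{-2}\big(u_1\p_1\Phi-u_1^2\p_1u_1+\eps\bh\cdot W\big),\\
W&=\nabla'\Phi-u_1\p_1\bu'-u_1\nabla'u_1-\eps^2(\bh\cdot\nabla')\bh .
\end{align*}
Hence $Q(\psi)$ has the same trace on $\Ga_0$ as
\[
z=\p_1(a\p_1\psi)-\rho_*(Z+\eps\dv'\bh).
\]
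Since $u_1=\bar u+\p_1\psi$, the function $z$ is a smooth function of $x_1$ and of the two groups
\[
(\p_1\psi,\ \p_1^2\psi),\qquad \eps\,(\Phi_0,\ \p_1\Phi_0,\ \bh,\ \dv'\bh,\ \bh\cdot W).
\]
All these belong to $\mc N$, by \eqref{Phi} and \eqref{cph}. For the last one, note that $W$ is bounded in $H^2$ and that $\bh$ and $\p_\bn\bh$ vanish on the wall. The two groups have norms $O(\delta)$ and $O(\eps)$. When the second group is set to zero, $z=-\p_1\big(G_1(x_1,(\p_1\psi,0,0),0)\big)$, which vanishes to second order in the first group. Therefore $z\in\mc N$ and $\|z\|_{H^2}\le C(\eps+\delta^2)$. By \eqref{trace},
\[
\sum_k\mu_k^3z_k(L_0)^2\le C\sum_k\big(\mu_k^4\|z_k\|^2+\mu_k^2\|z_k'\|^2\big)\le C\|z\|_{H^2}^2,
\]
and (i) follows.

(ii) Put $v=\p_1^3\psi$. Then $\p_1^3G=K\nabla v+S$, where
\[
S=2\p_1K\,\nabla\p_1^2\psi+\p_1^2K\,\nabla\p_1\psi+\p_1^2S_0 .
\]
By \eqref{G}, $\|S\|_{H^1}\le C(\eps+\delta^2)$, so the contribution of $\dv S$ obeys the stated bound. The matrix $K$ is symmetric. On the wall $\bu\cdot\bn=0$, so $K\nabla v\cdot\bn=(\rho-\bar\rho)\p_\bn v=0$. Two integrations by parts give
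\[
\int\zeta\dv(K\nabla v)\,\p_1v=\frac12\int\p_1(\zeta K)\nabla v\cdot\nabla v-\int\zeta'(K\nabla v)_1\,\p_1v .
\]
The right side is bounded by $C_\zeta\|K\|_{\mc A}\|\nabla v\|_{L^2}^2\le C_\zeta(\eps+\delta)\delta^2$.

(iii) By compact embedding, $\psi^i\to\psi$ in $H^2$ and in $C^1$. So $Q(\psi^i)\to Q(\psi)$ in $L^2$, and (i) gives the weak convergence in $Y$.
\end{proof}

\subsection{Proof of Proposition \ref{P}}

\textbf{Step 1.} The approximate problem. Choose smooth functions $\chi_0,\chi_1,\chi_2$ of $x_1$ such that
\[
\chi_0=0\ \text{ for }x_1\ge L_0/2,\qquad \chi_1,\chi_2\in C_c^\infty(L_0,L_2),\qquad \chi_0+\chi_1=1\ \text{ on }[L_0,L_1],
\]
and $\chi_2=1$ near the support of $\chi_1$. For large $N$, let $J_N$ be the convolution in $x_1$ with $j_N(s)=Nj(Ns)$, where $j$ is an even mollifier. Let $P_N$ be the projection onto the modes $b_0,\dots,b_N$. The set $\mc D\cap Y_0$ is dense in the closed subspace $Y_0=\{f\in Y: f=0\text{ for }x_1\ge L_0/2\}$, so it contains an orthonormal basis of $Y_0$. Let $\Pi_N$ be the orthogonal projection of $Y_0$ onto the span of the first $N$ basis vectors. On the ball $\|\psi\|_X\le\delta$ define
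\[
T_N\psi=\mc L^{-1}P_N\big\{\Pi_N(\chi_0Q(\psi))+J_N(\chi_1Q(\phi))\big\},\qquad \phi=J_N(\chi_2\psi).
\]
Here $\|\phi\|_X\le C\delta$ uniformly in $N$, and $\mc L^{-1}$ acts on an element of $\mc D$. By Lemma \ref{NL}(iii), weak convergence of $\psi$ makes the $N+1$ coefficients of this element converge in every $C^l$. By Lemma \ref{solve}, $T_N$ therefore takes weakly convergent sequences to strongly convergent ones. So $T_N$ is continuous and compact.

\textbf{Step 2.} The uniform estimate. Suppose that $\psi=tT_N\psi$ with $0\le t\le1$ and $\|\psi\|_X=\delta$. Then $f=\mc L\psi$ satisfies $\|f\|_Y\le C(\eps+\delta^2)$ by Lemma \ref{NL}(i). Put $q=\chi_1Q(\phi)$ and $w=\p_1^4(\chi_2\psi)$, so that $J_Nw=\p_1^4\phi$. We have $P_N\psi=\psi$, the elements of $Y_0$ vanish where $\eta\neq0$, and $\chi_2=1$ near the support of $J_Nq$. Hence
\[
\int\eta\,\p_1^3f\,\p_1^4\psi=t\int\p_1^3q\,J_N(\eta w)=t\int\eta\,\p_1^3q\,\p_1^4\phi-t\int\p_1^2q\ \p_1[J_N,\eta]w .
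\]
The first term on the right is $O((\eps+\delta^2)\delta)$. This follows from Lemma \ref{NL}(ii) with $\zeta=\eta\chi_1$, and from Lemma \ref{NL}(i) for the terms in which $\chi_1$ is differentiated. The operator $\p_1[J_N,\eta]$ has the kernel
\[
j_N'(x_1-s)(\eta(s)-\eta(x_1))-j_N(x_1-s)\eta'(x_1).
\]
By Young's inequality it is bounded on $L^2$ uniformly in $N$, so the second term has the same bound. Now \eqref{main} gives $\delta^2\le C(\eps+\delta^2)^2+C(\eps+\delta^2)\delta$, and thus
\[
\delta\le C_1(\eps+\delta^2),
\]
with $C_1$ independent of $N,t,\eps,\delta$ and $\bg$. Fix $\delta=2C_1\eps$. For small $\eps$ the last inequality is false. So $\psi\ne tT_N\psi$ whenever $\|\psi\|_X=\delta$ and $0\le t\le1$.

\textbf{Step 3.} The limit. By the Leray--Schauder principle, $T_N$ has a fixed point $\psi^N$ in the ball. Indeed, Schauder's theorem gives a fixed point of $T_N$ followed by the radial retraction onto the ball, and by Step 2 this is a fixed point of $T_N$. Along a subsequence, $\psi^N\rightharpoonup\psi$ and $J_N(\chi_2\psi^N)\rightharpoonup\chi_2\psi$ in $X$. The operators $P_N$ and $J_N$ on $L^2$, and $\Pi_N$ on $Y_0$, are self-adjoint and converge strongly to the identity. Lemma \ref{NL}(iii) therefore yields $\mc L\psi=(\chi_0+\chi_1)Q(\psi)$. So $\psi$ solves \eqref{eq} in $\Om$, and $\|\psi\|_X\le 2C_1\eps$.

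\textbf{Step 4.} The transverse derivatives. The functions $\p_1\nabla\psi$ and $\nabla\theta$ are $O(\eps)$ in $H^2(\Om)$. Expanding the divergence in \eqref{eq}, we obtain
\[
(1-\Delta')\psi=\bar\rho^{-1}\sum_{i,j=2}^3K_{ij}\p_{ij}^2\psi+r,\qquad \|r\|_{C^{1/2}(\overline\Om)}\le C\|r\|_{H^2(\Om)}\le C\eps .
\]
By \eqref{G}, $\|K(x_1,\cdot)\|_{H^2(\E)}\le C\eps$ for every $x_1$. For fixed $x_1$, the operator
\[
z\mapsto\mc R\Big(\bar\rho^{-1}\sum_{i,j=2}^3K_{ij}\p^2_{ij}z\Big)
\]
thus has norm at most $\frac12$ on $H^2(\E)$, on $C^{2,1/2}(\overline\E)$ and, under \eqref{R}, on $H^4(\E)$. By the first of these bounds, $\psi(x_1,\cdot)$ is given by the Neumann series applied to $\mc Rr(x_1,\cdot)$. The second gives $\|\psi(x_1,\cdot)\|_{C^{2,1/2}}\le C\eps$. As $\nabla'^2\psi$ is continuous in $x_1$ with values in $L^2(\E)$, it is then continuous on $\overline\Om$, and $\|\psi\|_{C^2(\overline\Om)}\le C\eps$. The third gives $\|\psi(x_1,\cdot)\|_{H^4(\E)}\le C\|r(x_1,\cdot)\|_{H^2(\E)}$ for almost every $x_1$. Squaring and integrating, we get $\|\psi\|_{H^4(\Om)}\le C\eps$. \qed

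\subsection{Proof of Theorem \ref{T1}}\label{pf}
By \eqref{cp1} and \eqref{cp2}, the field $\bh=\nabla'h_0$ satisfies \eqref{cph}. Apply Proposition \ref{P} with $\bg=0$. Then $\varphi=\bar\varphi+\psi+\eps h_0$ solves \eqref{pot} and satisfies \eqref{est1}, and also \eqref{est2} under \eqref{R}. Uniqueness follows from Corollary \ref{stab}.

The Mach number $M=|\bu|/c$ satisfies $\|M^2-\bar M^2\|_{C^1(\overline\Om)}\le C\eps$. By Lemma \ref{mono}, $\bar M(0)=1$ and $(\bar M^2)'>0$ on $[L_0,L_1]$. Hence $\p_1M^2$ has a positive lower bound, and for each $x'$ the function $M^2-1$ has exactly one zero $\xi(x')=O(\eps)$. The implicit function theorem gives $\xi\in C^1(\overline\E)$ and $\nabla'\xi=-\nabla'M^2/\p_1M^2=O(\eps)$. \qed

\section{The construction of smooth transonic Beltrami flows}\label{S5}

We now prove Theorem \ref{T2}. For $\bg\in\mc G$, let $\bu$ be the solution given by Proposition \ref{P}. It satisfies $\|\bu-\bar\bu\|_{H^3}\le C\eps$ and is unique by Corollary \ref{stab}. With $\beta=\bu'/u_1$, we solve
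\begin{equation}\label{kappa}
\p_1\kappa+\beta\cdot\nabla'\kappa=0\ \text{ in }\Om,\qquad \kappa=\kappa_0:=\frac{\eps\omega_0}{\rho u_1}\ \text{ on }\Ga_0,
\end{equation}
and set $\mc T\bg=\kappa\rho\,(u_3,-u_2)$. A fixed point of $\mc T$ will give the Beltrami flow. The trace theorem only gives $\kappa_0\in H^{5/2}(\E)$. Since $\omega_0$ vanishes on $\p\E$, the following weighted estimate is enough to recover the missing half derivative.

\begin{lemma}\label{tr}
Let $d(x')=\operatorname{dist}(x',\p\E)$. Then $\|d\,\nabla'^3u_1\|_{L^2(\Ga_0)}\le C\eps$.
\end{lemma}

\begin{proof}
Let $\p^\alpha$ be a second order derivative in $x'$, and put $z=\p^\alpha\bu$ and $A=A(\bu,\Phi)$. Then $\|z\|_{H^1}+\|A-\bar A\|_{H^3}\le C\eps$. The difference $\p^\alpha\bfm-Az$ is $O(\eps)$ in $H^2$, because $\nabla'\bu$, $\nabla'\Phi$ and $\nabla'^2\Phi$ are. So \eqref{aux} implies
\[
\Big\|\sum_{i,j}A_{ij}\p_iz_j\Big\|_{H^1(\Om)}+\|\p_1z'-\nabla'z_1\|_{H^1(\Om)}\le C\eps .
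\]
Let $D_s$ be a difference quotient of step $s>0$ in $x_2$ or $x_3$. The field $U=(d-2s)_+D_sz$ lies in $H^1(\Om)$ and vanishes near the wall. Since $A$ and $d$ are Lipschitz, $\dv(AU)$ and $\p_1U'-\nabla'U_1$ are $O(\eps)$ in $L^2(\Om)$, uniformly in $s$. On $\Ga_0$ we have $U'=\eps(d-2s)_+D_s\p^\alpha\bh$, which is $O(\eps)$ in $L^2$. Lemma \ref{basic} gives $\|U_1\|_{L^2(\Ga_0)}\le C\eps$. Now let $s\to0$.
\end{proof}

\textbf{Step 1.} $\mc T$ maps $\mc G$ to itself. On $\Ga_0$, the factor $1/(\rho u_1)$ is a smooth function of $u_1$, $\eps\bh$ and $\Phi$. These are bounded in $H^{5/2}(\E)\subset W^{2,4}(\E)$, and the last two are bounded in $H^3(\E)$. By Lemma \ref{tr}, the factor is bounded in $W^{2,4}$, and its third derivatives multiplied by $d$ are bounded in $L^2$. The function $\omega_0\in H^3(\E)\subset C^1(\overline\E)$ vanishes on $\p\E$ by \eqref{cph}, so $|\omega_0|\le Cd$. Leibniz' rule now gives $\|\kappa_0\|_{H^3(\E)}\le C\eps$.

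Extend $\beta$ and $\kappa_0$ boundedly to $x'\in\mathbb R^2$. For $\beta\in L^2(L_0,L_1;H^3(\mathbb R^2))$, the transport equation has a unique solution in $C([L_0,L_1];H^3(\mathbb R^2))$, and
\[
\|\kappa(x_1,\cdot)\|_{H^3}\le\|\kappa_0\|_{H^3}\exp\Big(C\int_{L_0}^{L_1}\|\beta(s,\cdot)\|_{H^3}\,ds\Big);
\]
see \cite[Theorems 3.14 and 3.19]{BCD}. The derivatives containing $\p_1$ are bounded successively from $\p_1\kappa=-\beta\cdot\nabla'\kappa$, so $\|\kappa\|_{H^3(\Om)}\le C\eps$. The field $\beta$ is $C^1$ and tangent to the wall. Hence $\kappa|_\Om$ does not depend on the extensions, and $\kappa=0$ on $\Ga_w$. It follows that $\mc T\bg=0$ on $\Ga_w$ and $\|\mc T\bg\|_{H^3}\le C\eps^2\le\eps$.

\textbf{Step 2.} Contraction. Let $\tilde\bu$ be any solution of \eqref{aux}, with some right hand side $\tilde\bg$, that lies within $\delta_0$ of $\bar\bu$ in $C^1$. Let $\tilde\kappa\in H^1(\Om)$ solve the corresponding problem \eqref{kappa}. Then
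\[
(\p_1+\tilde\beta\cdot\nabla')(\kappa-\tilde\kappa)=(\tilde\beta-\beta)\cdot\nabla'\kappa,
\]
where $\|\kappa\|_{C^1}\le C\eps$. On $\Ga_0$ we have $|\kappa-\tilde\kappa|\le C\eps|\bu-\tilde\bu|$. The $L^2$ estimate for this equation and Corollary \ref{stab} give
\begin{equation}\label{contr}
\begin{split}
\|\kappa\rho\bu'-\tilde\kappa\tilde\rho\tilde\bu'\|_{L^2(\Om)}&\le C\eps\big(\|\bu-\tilde\bu\|_{L^2(\Om)}+\|\bu-\tilde\bu\|_{L^2(\Ga_0)}\big)\\
&\le\tfrac12\|\bg-\tilde\bg\|_{L^2(\Om)} .
\end{split}
\end{equation}
By weak compactness $\mc G$ is complete for the $L^2$ distance. So $\mc T$ has a fixed point $\bg=(g_2,g_3)$.

\textbf{Step 3.} Conclusion. The identity $\p_1\bu'-\nabla'u_1=\kappa\rho(u_3,-u_2)$ gives the second and third components of $\curl\bu=\kappa\rho\bu$. The first component holds on $\Ga_0$ by the choice of $\kappa_0$. It then holds in $\Om$, because $\dv(\kappa\rho\bu)=0$ and so
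\[
\p_1(\p_2u_3-\p_3u_2)=\p_2g_3-\p_3g_2=-\dv'(\kappa\rho\bu')=\p_1(\kappa\rho u_1).
\]
Thus $(\bu,\kappa)$ solves \eqref{bel}.

Let $(\tilde\bu,\tilde\kappa)$ be another solution in the stated class. Then $\tilde\kappa=(\curl\tilde\bu)_1/(\tilde\rho\tilde u_1)\in H^2(\Om)$ solves \eqref{kappa} for $\tilde\bu$, and $\tilde\bu$ solves \eqref{aux} with $\tilde\bg=\tilde\kappa\tilde\rho(\tilde u_3,-\tilde u_2)$. So \eqref{contr} gives $\tilde\bg=\bg$, and Corollary \ref{stab} gives $\tilde\bu=\bu$. The sonic surface is obtained as in \S\ref{pf}. \qed

\section{Appendix: the role of the conditions \eqref{cp2} and \eqref{R}}\label{S6}

\begin{proposition}\label{nec}
\begin{enumerate}
\item[(i)] Assume \eqref{Phi}, and let $h_0\in H^4(\E)$ satisfy \eqref{cp1}. If for some $\eps>0$ the problem \eqref{pot} has a solution $\varphi\in H^4(\Om)$ with $\rho>0$ on $\overline\Om$, then \eqref{cp2} holds.
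\item[(ii)] There are a simply connected $C^3$ domain $\E$ and a function $\Phi_0=\Phi_0(x')\in C_c^\infty(\E)$ such that, with $h_0=0$, the problem \eqref{pot} has no family of solutions satisfying \eqref{est2} for all small $\eps$.
\end{enumerate}
\end{proposition}

For example, $h_0=(1-|x'|^2)^3-1$ on the unit disc satisfies \eqref{cp1}, but $\p_\bn\Delta'h_0=-48$. A Beltrami flow near $\bar\bu$ with $\bh=0$ is irrotational, so (ii) applies to Theorem \ref{T2} as well.

\begin{proof}
(i) We use \eqref{Z} with $\bu=\nabla\varphi$ and $\bh=\nabla'h_0$. We work in a layer $0<t:=x_1-L_0<t_0$ so thin that $\rho_*$ is defined and positive. As in the proof of Lemma \ref{NL}, $Z\in H^2$ and $\p_\bn Z=0$ on the wall; this does not use \eqref{cp2}. By \eqref{Z}, $Z+\eps\Delta'h_0$ vanishes on $\Ga_0$. Extend $\bn$ to a $C^1$ field on $\overline\E$ and put $v=\bn\cdot\nabla'(Z+\eps\Delta'h_0)\in H^1$. Then $v=0$ on $\Ga_0$ and $v=\eps\p_\bn\Delta'h_0$ on the wall. The trace inequality on cross sections and Hardy's inequality give
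\[
\int_0^{t_0}\frac{dt}{t}\int_{\p\E}v^2\le C\int\frac{|v|}{t}\,(|v|+|\nabla'v|)\,dx\le C\|v\|_{H^1}^2<\infty .
\]
The integral over $\p\E$ does not depend on $t$, so it is zero.

(ii) In polar coordinates let
\[
\E=\{r<R(\vartheta)\},\qquad R(\vartheta)=2+\sum_{l\ge1}l^{-2}8^{-l}\cos(2^l\vartheta).
\]
Then $R\in C^3$, and $R\notin H^{7/2}$ by Parseval's identity. A rotation by a dyadic multiple of $2\pi$ changes $R$ by a trigonometric polynomial. So $R$ is not of class $H^{7/2}$ on any arc.

Every $z\in H^4(\E)$ with $\p_\bn z=0$ is constant on $\p\E$. Otherwise $\nabla'z$ would be a nonzero tangent field on some arc, with trace in $H^{5/2}$. On a smaller arc $R'=R\,(\nabla'z\cdot e_r)/(\nabla'z\cdot e_\vartheta)$ would then lie in $H^{5/2}$, which is impossible.

Suppose that \eqref{est2} holds for every $\Phi_0\in C_c^\infty(\E)$, with constants depending on $\Phi_0$. Normalize $\varphi=0$ on $\Ga_0$. A weak limit $\Psi\in H^4(\Om)$ of $(\varphi-\bar\varphi)/\eps$ solves
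\[
\mc L\Psi=s(x_1)\Phi_0,\qquad \Psi|_{\Ga_0}=0,\qquad \p_\bn\Psi|_{\Ga_w}=0,
\]
where $s=-(\bar\rho\bar u/\bar c^2)'<0$. By the previous paragraph, the trace of $\Psi$ on $\Ga_w$ depends only on $x_1$. Lemma \ref{solve} is equally valid on $[L_0,L_1]$. It shows that $\Psi=\sum_k(\Phi_0)_k\,y_k(x_1)b_k(x')$, where $y_k\not\equiv0$ solves \eqref{ode} with $\lambda=\lambda_k$ and $f=s$. By \eqref{low}, this formula defines a bounded map $\Phi_0\mapsto\Psi$ from $L^2(\E)$ to $H^1(\Om)$. Letting $\Phi_0\to b_k$ in $L^2(\E)$, we find that every $b_k$ is constant on $\p\E$. This is absurd, since the $b_k$ span a dense subspace of $H^1(\E)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDX} M. Bae, B. Duan and C. Xie, \emph{Classical solutions to a mixed-type PDE with a Keldysh-type degeneracy and accelerating transonic solutions to the Euler--Poisson system}, arXiv:2505.16354.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
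\bibitem{Fr} K. O. Friedrichs, \emph{Symmetric positive linear differential equations}, Comm. Pure Appl. Math. 11 (1958), 333--418.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{Ka} T. Kato, \emph{Locally coercive nonlinear equations, with applications to some periodic solutions}, Duke Math. J. 51 (1984), 923--936.
\bibitem{Ku} A. G. Kuzmin, \emph{Boundary Value Problems for Transonic Flow}, Wiley, 2002.
\bibitem{Re} F. Rellich, \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. 46 (1940), 635--636.
\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.
\bibitem{WaX} C. Wang and Z. Xin, \emph{Smooth transonic flows of Meyer type in de Laval nozzles}, Arch. Ration. Mech. Anal. 232 (2019), 1597--1647.
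\bibitem{WX1} S. Weng and Z. Xin, \emph{Smooth transonic flows with nonzero vorticity to a quasi two dimensional steady Euler flow model}, arXiv:2309.07468.
\bibitem{WX} S. Weng and Z. Xin, \emph{Some three dimensional smooth transonic flows for the steady Euler equations with an external force}, arXiv:2404.18110.
\bibitem{WY} S. Weng and W. Yang, \emph{Three-dimensional smooth transonic spiral flows with nontrivial vorticity in annular cylinders}, arXiv:2612.12721.
\bibitem{WZ} S. Weng and Y. Zhou, \emph{Smooth axisymmetric transonic irrotational flows to the steady Euler equations with an external force}, arXiv:2401.05029.
\end{thebibliography}

\end{document}
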